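\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\FS}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the non-frame property of Gabor systems\\ with Hermite generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horst, Lemvig and Videb\ae k completed the disproof of the frame set conjecture for Hermite functions of order $n\ge2$. We give a short proof of their theorem, with the same non-frame points and the same bounds on their location. Even and odd orders are treated together. The Zak transform is written as a difference of two values of one function, and the monotonicity of this function forces a sign change between the largest zero and the turning point of the window.
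\end{abstract}

\section{Introduction}

For $g\in L^2(\R)$ and $\alpha,\beta>0$, consider the Gabor system
$\cG(g,\alpha,\beta)=\{e^{2\pi i\beta m\,\cdot}\,g(\cdot-\alpha k)\}_{k,m\in\Z}$.
It is a \emph{frame} if, for some $A,B>0$ and every $f\in L^2(\R)$,
\[
 A\|f\|^2\le\sum_{k,m\in\Z}\bigl|\langle f,e^{2\pi i\beta m\,\cdot}\,g(\cdot-\alpha k)\rangle\bigr|^2\le B\|f\|^2 .
\]
The pairs $(\alpha,\beta)$ with this property form the \emph{frame set} $\FS(g)$. Our windows are the Hermite functions
\[
 h_n(x)=d_n\,H_n(\sqrt{2\pi}\,x)\,e^{-\pi x^2},\qquad
 H_n(x)=(-1)^ne^{x^2}\frac{d^n}{dx^n}e^{-x^2},
\]
where $d_n>0$ is a normalizing constant.

The frame set conjecture \cite{Gro14} predicts that $\FS(h_n)$ is the region $\alpha\beta<1$ when $n$ is even, and this region without the hyperbolas $\alpha\beta=\frac12,\frac23,\frac34,\dots$ when $n$ is odd. Lemvig \cite{Lem17} refuted it for $n\equiv2,3\pmod 4$. Horst, Lemvig and Videb\ae k \cite{HLV} then refuted it for all remaining $n\ge2$. They found non-frame points on $\alpha\beta=\frac12,\frac13,\frac23$ for even $n\ge4$ and on $\alpha\beta=\frac13,\frac14$ for odd $n\ge3$. At these points one parameter is of size $n^{1/2}$ and the other of size $n^{-1/2}$, with explicit constants.

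The purpose of this note is to prove that theorem in a simpler way, and for all $n\ge2$ at once; see Theorem~\ref{thm:main}. We keep the plan of \cite{HLV}, which is to fix a point, vary the parameter $\lambda$ of the Zak transform $Z_\lambda h_n$, and apply the intermediate value theorem. Three observations remove most of the work.

First, we test the sign \emph{exactly at} the largest zero of $h_n$, where the leading term of the Zak series vanishes. The test point in \cite{HLV} lies between the two largest zeros. Controlling it takes the convexity of the sequence of zeros, which comes from Sturm's comparison theorem, and a sharpened bound for the largest zero. For the existence of the counterexamples we need only the sum of the squares of the zeros.

Second, along the relevant line the Zak transform has the form $S(x)-S(1-x)$, where $S$ is positive and decreasing beyond the turning point. This one formula gives both signs, for both parities, and also all the symmetries that we use.

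Third, each counterexample on $\alpha\beta=\frac23$ is a subsystem of a counterexample on $\alpha\beta=\frac13$. Hence we need neither the Zibulski--Zeevi matrix nor the modular identities that are derived by Poisson summation in \cite[Section~4.3]{HLV}.

\subsection{Outline of the paper}

Sections~\ref{sec:hermite} and~\ref{sec:zak} recall, with proofs, the classical facts that we need about Hermite functions and the Zak transform. The sign change is established in Section~\ref{sec:zeros}. Section~\ref{sec:counter} deduces the counterexamples and locates them.

\subsection{Related works}

The closest work is \cite{HLV}. Besides the theorem and the plan above, we take from it the choice of points at which the Zak transform is evaluated, and the use of alternating series and convexity beyond the turning point. Zeros of the Zak transform of Hermite functions were studied earlier by Boon, Zak and Zucker \cite{BZZ} and by Lemvig \cite{Lem17}. Obstructions that come from parity alone are due to Lyubarskii and Nes \cite{LN}; see also Ulanovskii and Zlotnikov \cite{UZ}.

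On the positive side, the conjecture holds for $n=0$ by Lyubarskii \cite{Lyu} and Seip and Wallst\'en \cite{SW}, and for $n=1$ by recent work of Faulhuber and Petersen \cite{FP}. Gr\"ochenig and Lyubarskii \cite{GL} showed that $\cG(h_n,\alpha,\beta)$ is a frame if $\alpha\beta<1/(n+1)$, and Faulhuber, Shafkulovska and Zlotnikov \cite{FSZ} enlarged this region for large $n$. Lemvig \cite{Lem26} proved that a non-frame point with $\alpha\beta<1$ must have $\alpha\beta=p/q$ with coprime integers satisfying $q-p\le n$. None of these results is used below.

\section{Hermite functions}\label{sec:hermite}

From now on $n\ge2$ is fixed. We use the following textbook facts; see \cite[Sections~3.3 and~5.5]{Sze}. The polynomial
$H_n(x)=2^n\bigl(x^n-\frac{n(n-1)}4x^{n-2}+\cdots\bigr)$
has the parity of $n$ and has $n$ simple real zeros $x_1>\dots>x_n$. It satisfies $H_n''-2xH_n'+2nH_n=0$, which is equivalent to
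\begin{equation}\label{eq:ode}
 h_n''(x)=4\pi^2(x^2-\tau^2)\,h_n(x),\qquad \tau:=\sqrt{\frac{2n+1}{2\pi}} .
\end{equation}
We call $\tau$ the turning point and write $\xi:=x_1/\sqrt{2\pi}>0$ for the largest zero of $h_n$. The two leading coefficients of $H_n$ displayed above give
\begin{equation}\label{eq:squares}
 x_1^2+\dots+x_n^2=\frac{n(n-1)}2 .
\end{equation}

Finally, $\widehat{h_n}=(-i)^nh_n$, where $\hat f(\gamma)=\int f(x)e^{-2\pi i\gamma x}\,dx$. The Fourier transform therefore maps $\cG(h_n,\alpha,\beta)$ onto $\cG(h_n,\beta,\alpha)$, up to unimodular factors. Since it is unitary,
\begin{equation}\label{eq:mirror}
 (\alpha,\beta)\in\FS(h_n)\iff(\beta,\alpha)\in\FS(h_n).
\end{equation}

\begin{lemma}\label{lem:hermite}
\textup{(i)} We have $\xi<\tau$, and $-h_n'$ is positive and strictly decreasing on $[\tau,\infty)$.

\textup{(ii)} If $n\ge3$, then $3\xi\ge\tau$.
\end{lemma}

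\begin{proof}
(i) By \eqref{eq:ode}, $(h_n^2)''=2(h_n')^2+2h_nh_n''\ge0$ on $[\tau,\infty)$. A convex function that tends to $0$ at infinity is non-increasing, so a zero of $h_n$ in $[\tau,\infty)$ would make $h_n$ vanish on a half-line. Hence $\xi<\tau$ and $h_n>0$ on $[\tau,\infty)$. Now \eqref{eq:ode} shows that $-h_n'$ decreases strictly on this interval, and its limit is $0$.

(ii) By \eqref{eq:squares}, $9x_1^2\ge9(n-1)/2$, and this is at least $2n+1$ when $n\ge3$.
\end{proof}

\section{The Zak transform in Gabor analysis}\label{sec:zak}

For $\lambda>0$, the Zak transform
\[
 Z_\lambda f(x,\gamma)=\sqrt\lambda\,\sum_{k\in\Z}f(\lambda(x+k))\,e^{-2\pi ik\gamma}
\]
is a unitary map of $L^2(\R)$ onto $L^2([0,1)^2)$; see \cite[Theorem~8.2.3]{Gro01}. For a Schwartz function the series converges locally uniformly, so its sum is continuous in $(\lambda,x,\gamma)$. The next lemma is the standard obstruction for integer oversampling, cf.~\cite{ZZ}.

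\begin{lemma}\label{lem:obstruction}
Let $g$ be a Schwartz function, $N$ a positive integer and $(x_0,\gamma_0)\in[0,1)^2$. If
\[
 Z_\lambda g(x_0+j/N,\gamma_0)=0\qquad\text{for }j=0,\dots,N-1,
\]
then $\cG(g,a\lambda/N,b/\lambda)$ is not a frame for any positive integers $a,b$.
\end{lemma}

\begin{proof}
The system $\cG(g,\lambda/N,1/\lambda)$ consists of the functions $g_{j,k,m}(y)=e^{2\pi imy/\lambda}g(y-\lambda k+\lambda j/N)$ with $0\le j<N$ and $k,m\in\Z$. Their Zak transforms are $e^{2\pi i(mx-k\gamma)}Z_\lambda g(x+j/N,\gamma)$. By unitarity and Parseval's identity,
\[
 \sum_{j,k,m}|\langle f,g_{j,k,m}\rangle|^2=\int_{[0,1)^2}|Z_\lambda f|^2\,w,
 \qquad w(x,\gamma):=\sum_{j=0}^{N-1}|Z_\lambda g(x+j/N,\gamma)|^2 .
\]
The weight $w$ is continuous and vanishes at $(x_0,\gamma_0)$. Given $\delta>0$, we can thus choose $f\ne0$ with $Z_\lambda f$ supported in $\{w<\delta\}$, and then the sum is at most $\delta\|f\|^2$. So neither the system nor any of its subsystems has a lower frame bound, and $\cG(g,a\lambda/N,b/\lambda)$ is such a subsystem.
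\end{proof}

\section{Zeros of the Zak transform of Hermite functions}\label{sec:zeros}

Put $\eps=(-1)^{n+1}$, and let $\gamma_0=\frac12$ for even $n$ and $\gamma_0=0$ for odd $n$. Then $e^{-2\pi i\gamma_0}=\eps$ and $h_n(-y)=-\eps h_n(y)$. We compare the Zak series with its one-sided version:
\[
 P_\lambda(x):=\lambda^{-1/2}Z_\lambda h_n(x,\gamma_0)=\sum_{k\in\Z}\eps^kh_n(\lambda(x+k)),
 \qquad
 S_\lambda(x):=\sum_{k\ge0}\eps^kh_n(\lambda(x+k)).
\]
For $k\ge0$, the term of $P_\lambda(x)$ with index $-1-k$ equals $-\eps^kh_n(\lambda(1-x+k))$. Therefore
\begin{align}
 P_\lambda(x)&=S_\lambda(x)-S_\lambda(1-x)\label{eq:fold1}\\
 &=h_n(\lambda x)+\eps S_\lambda(1+x)-S_\lambda(1-x).\label{eq:fold2}
\end{align}
In particular,
\begin{equation}\label{eq:sym}
 P_\lambda(1-x)=-P_\lambda(x),\qquad P_\lambda(\tfrac12)=0,\qquad\text{and}\qquad P_\lambda(0)=0\ \text{ if $n$ is odd}.
\end{equation}

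\begin{lemma}\label{lem:zero}
For each $x_0\in(0,\frac14]$ there is a $\lambda$ with $\xi<\lambda x_0<\tau$ and $P_\lambda(x_0)=0$.
\end{lemma}

\begin{proof}
A positive sequence that decreases strictly and is summable has a positive sum and a positive alternating sum. Hence Lemma~\ref{lem:hermite}(i) gives
\[
 -S_\lambda'(x)=\lambda\sum_{k\ge0}\eps^k\,(-h_n')(\lambda(x+k))>0\qquad\text{for }\lambda x\ge\tau .
\]
Since $S_\lambda(x)\to0$ as $x\to\infty$, it follows that
\begin{equation}\label{eq:monotone}
 S_\lambda\text{ is positive and strictly decreasing on }[\tau/\lambda,\infty).
\end{equation}

If $\lambda x_0=\tau$, then \eqref{eq:fold1} and \eqref{eq:monotone} give
\[
 P_\lambda(x_0)=S_\lambda(x_0)-S_\lambda(1-x_0)>0 .
\]
If $\lambda x_0=\xi$, then $h_n(\lambda x_0)=0$ and $\lambda(1-x_0)\ge3\xi$. For $n\ge3$ we have $3\xi\ge\tau$, so \eqref{eq:fold2} and \eqref{eq:monotone} give
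\[
 P_\lambda(x_0)=\eps S_\lambda(1+x_0)-S_\lambda(1-x_0)<0 .
\]
The same inequality holds for $n=2$. Indeed, $h_2'(y)$ is a positive multiple of $y(5\xi^2-y^2)e^{-\pi y^2}$, so $h_2$ decreases strictly on $[3\xi,\infty)$. Both alternating sums $S_\lambda(1\pm x_0)$ are then positive, while $\eps=-1$.

The intermediate value theorem, applied to $\lambda\mapsto P_\lambda(x_0)$, finishes the proof.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\begin{theorem}[cf.\ \cite{HLV,Lem17}]\label{thm:main}
Let $n\ge2$. There are numbers $\lambda_2,\lambda_3$ with
\begin{equation}\label{eq:location}
 x_1<\frac{\sqrt{2\pi}}{2q}\,\lambda_q<\sqrt{2n+1}\qquad(q=2,3)
\end{equation}
such that the following points $(\alpha,\beta)$, and their mirror images $(\beta,\alpha)$, lie outside $\FS(h_n)$.
\begin{description}
 \item[On $\alpha\beta=1/2$:] the point $(\lambda_2/2,\,1/\lambda_2)$.
 \item[On $\alpha\beta=1/3$:] the point $(\lambda_3/3,\,1/\lambda_3)$.
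 \item[On $\alpha\beta=2/3$:] the points $(2\lambda_3/3,\,1/\lambda_3)$ and $(\lambda_3/3,\,2/\lambda_3)$.
 \item[On $\alpha\beta=1/4$, for odd $n$:] the point $(\lambda_2/4,\,1/\lambda_2)$.
\end{description}
In particular, the frame set conjecture fails for every $n\ge2$. Moreover,
\begin{equation}\label{eq:explicit}
 q\sqrt{\frac3\pi}\;\frac{n-1}{\sqrt{n+1}}<\lambda_q<q\sqrt{\frac2\pi}\;\sqrt{2n+1}\qquad(q=2,3).
\end{equation}
\end{theorem}

\subsection{Non-frame property for Hermite functions}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for \eqref{eq:explicit}]
Let $\lambda_q$ be given by Lemma~\ref{lem:zero} with $x_0=1/(2q)$. Then \eqref{eq:location} holds. By \eqref{eq:sym},
\[
 P_{\lambda_2}\text{ vanishes at }\tfrac14,\tfrac34,\qquad
 P_{\lambda_3}\text{ vanishes at }\tfrac16,\tfrac12,\tfrac56,
\]
and for odd $n$ the function $P_{\lambda_2}$ vanishes at $0,\frac14,\frac12,\frac34$. Lemma~\ref{lem:obstruction} with $N=2,3,4$, respectively, and $a=b=1$ gives the points on $\alpha\beta=1/N$. With $N=3$ and $(a,b)=(2,1),(1,2)$ it gives the points on $\alpha\beta=2/3$. The mirror images follow from \eqref{eq:mirror}. The point on $\alpha\beta=1/3$ contradicts the conjecture for either parity.
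\end{proof}

\begin{remark}
Apart from the mirror images, the argument for $n\ge3$ applies to any real, even or odd Schwartz function $g$ that has a zero $\xi>0$ and satisfies $g''>0$ on $(\tau,\infty)$ for some $\tau\in(\xi,3\xi]$.
\end{remark}

\subsection{Bounds on the location of the counterexamples}

The bounds \eqref{eq:location} and \eqref{eq:squares} already show that $\lambda_q$ is of size $n^{1/2}$. The constants in \eqref{eq:explicit}, which are those of \cite[Section~5.3]{HLV}, follow from \eqref{eq:location} and the next lemma. Its proof uses Stieltjes' relation between the zeros \cite[Section~6.7]{Sze}, a well-known source of such estimates; see, e.g., \cite{Kra}.

\begin{lemma}\label{lem:x1}
For $n\ge2$ we have $x_1^2\ge\dfrac{3(n-1)^2}{2(n+1)}$.
\end{lemma}

\begin{proof}
The differential equation of $H_n$ gives $x_1=H_n''(x_1)/(2H_n'(x_1))=\sum_{j\ge2}(x_1-x_j)^{-1}$. Divide by $x_1$ and use that the zeros are symmetric about $0$. This yields
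\[
 1=\frac1{2x_1^2}+\sum_{1<j<n}\frac1{x_1^2-x_j^2}.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:squares},
\[
 \Bigl(\frac12+n-2\Bigr)^2\le\frac{x_1^2}2+\sum_{1<j<n}(x_1^2-x_j^2)=\Bigl(n+\frac12\Bigr)x_1^2-\frac{n(n-1)}2 .
\]
Hence
\[
 x_1^2\ge\frac{6n^2-14n+9}{4n+2}=\frac{3(n-1)^2}{2(n+1)}+\frac{(n-2)(n-3)}{2(n+1)(2n+1)},
\]
and the last term is non-negative for integers $n\ge2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
For $n\ge4$, \eqref{eq:explicit} gives $\lambda_2>2$ and $\lambda_3>3$, so every point in Theorem~\ref{thm:main} differs from its mirror image. For $n=3$ it gives $\lambda_2>1.95$ and $\lambda_3>2.9$. The inequality $\lambda_2>2$, stated in \cite[Section~5.2]{HLV} for all odd $n\ge3$, should not be expected at this order: $\lambda=2$ is a zero of $\lambda\mapsto Z_\lambda h_3(\frac14,0)$ by \cite{Lem17}, and the numerical count in \cite[Section~5.4]{HLV} finds no other.
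\end{remark}

\begin{thebibliography}{99}

\bibitem{BZZ} M.~Boon, J.~Zak and I.~J.~Zucker, Rational von Neumann lattices, \emph{J. Math. Phys.} 24 (1983), 316--323.

\bibitem{FP} M.~Faulhuber and P.~Petersen, The frame set of the first Hermite function, arXiv:2609.02610, 2026.

\bibitem{FSZ} M.~Faulhuber, I.~Shafkulovska and I.~Zlotnikov, Asymptotic safety regions for Gabor frames generated by Hermite functions, arXiv:2609.01296, 2026.

\bibitem{Gro01} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{Gro14} K.~Gr\"ochenig, The mystery of Gabor frames, \emph{J. Fourier Anal. Appl.} 20 (2014), 865--895.

\bibitem{GL} K.~Gr\"ochenig and Yu.~Lyubarskii, Gabor (super)frames with Hermite functions, \emph{Math. Ann.} 345 (2009), 267--286.

\bibitem{HLV} A.~Horst, J.~Lemvig and A.~E.~Videb\ae k, On the non-frame property of Gabor systems with Hermite generators and the frame set conjecture, arXiv:2311.01547, 2023.

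\bibitem{Kra} I.~Krasikov, On zeros of polynomials and allied functions satisfying second order differential equations, arXiv:math/0211190, 2002.

\bibitem{Lem17} J.~Lemvig, On some Hermite series identities and their applications to Gabor analysis, \emph{Monatsh. Math.} 182 (2017), 899--912.

\bibitem{Lem26} J.~Lemvig, On the Gabor frame set of polynomial--Gaussian windows, arXiv:2611.05337, 2026.

\bibitem{Lyu} Yu.~Lyubarskii, Frames in the Bargmann space of entire functions, in \emph{Entire and Subharmonic Functions}, Adv. Soviet Math. 11, Amer. Math. Soc., 1992, 167--180.

\bibitem{LN} Yu.~Lyubarskii and P.~G.~Nes, Gabor frames with rational density, \emph{Appl. Comput. Harmon. Anal.} 34 (2013), 488--494.

\bibitem{SW} K.~Seip and R.~Wallst\'en, Density theorems for sampling and interpolation in the Bargmann--Fock space~II, \emph{J. Reine Angew. Math.} 429 (1992), 107--113.

\bibitem{Sze} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, Amer. Math. Soc. Colloq. Publ. 23, revised edition, 1959.

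\bibitem{UZ} A.~Ulanovskii and I.~Zlotnikov, Periodic non-uniqueness sets for shift-invariant spaces and parity-based obstructions to the frame property for Gabor systems, arXiv:2606.31450, 2026.

\bibitem{ZZ} M.~Zibulski and Y.~Y.~Zeevi, Analysis of multiwindow Gabor-type schemes by frame methods, \emph{Appl. Comput. Harmon. Anal.} 4 (1997), 188--221.

\end{thebibliography}

\end{document}
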